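\documentclass[11pt]{extarticle}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\Zs}{\mathcal Z}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathbb I}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{Estimating invertible processes in Banach spaces:\\ consistency and minimax rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We develop an estimation theory for the operators of invertible time series in an arbitrary separable Banach space. For ergodic processes with square-integrable martingale difference innovations and mild decay in the lag, compact operators can be estimated consistently in norm if and only if the dual space is separable. In such spaces, identifiability suffices for the consistent estimation of functional ARMA models. For independent sub-Gaussian innovations, we construct an estimator that needs no knowledge of the covariance structure and has a finite-sample risk bound in every space and over every symmetric convex class. It is minimax optimal up to constants for forecasting linear functionals in every space. It is also optimal in operator norm when the dual space has cotype 2 and the smoothness class has type 2, which covers $C[0,1]$ and $L^u$, $2\le u<\infty$, with an arbitrary innovation covariance.
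\end{abstract}

\noindent{\small\textit{MSC 2020 subject classifications:} 60G10, 62C20, 62M10, 62R10}

\noindent{\small\textit{Keywords:} ARMA; Banach spaces; functional time series; invertible processes; minimax rates}

\section{Introduction}

Many functional time series consist of continuous curves, and questions about their peaks or about uniform forecast accuracy are naturally posed in $C[0,1]$. Functional autoregressive (fAR), moving average (fMA) and fARMA models make sense in any Banach space $\B$; see \cite{Bosq}. Under standard conditions they have an invertible representation
\begin{equation}\label{eq:inv}
X_k=\sum_{j=1}^\infty\psi_j(X_{k-j})+\eps_k,\qquad k\in\mathbb Z,
\end{equation}
and the basic statistical task is to estimate the operators $\psi_j$.

Nearly all results on this task concern Hilbert spaces. \cite{HK} proved consistency for Hilbert--Schmidt fAR operators under fourth moments, \cite{CP} obtained rates under source conditions, and \cite{Kuenzer} treated fARMA models. \cite{MR} found minimax prediction rates for the fAR(1) model. For independent observations, \cite{CS} derived minimax rates in operator norms between Hilbertian Sobolev spaces. \cite{KRA} gave rates for the general model \eqref{eq:inv} in terms of eigengaps, and posed the construction of an estimation framework for Banach spaces as an open problem. The Banach space results known to us, such as \cite{Pumo} and \cite{RA}, concern fAR(1) processes. They embed $\B$ in a Hilbert space, impose conditions on the resulting eigenelements, and give no lower bounds.

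This article addresses that problem with three results. Theorem \ref{thm:cons} identifies the spaces in which all compact operators can be estimated consistently: they are those with a separable dual. Its positive part uses no smoothness, mixing or spectral condition, and appears to be new even in Hilbert spaces. Theorem \ref{thm:upper} gives a finite-sample risk bound in every separable Banach space. Theorem \ref{thm:minimax} gives matching lower bounds, with no logarithmic gap and no assumed relation between the smoothness class and the covariance.

The main difficulty is that the best way to regularize depends on the unknown covariance of the past. In a Banach space there is no spectral calculus to control the effect of estimating it, and the estimate is dependent on the noise. We overcome this with a Yule--Walker recursion over successive blocks of the sample, whose error contracts geometrically while its noise remains a martingale.

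Several ingredients are borrowed. The last step of the estimator is a polyhedral estimate in the sense of \cite{JN20}, and predictable debiasing weights appear in \cite{DMST}. Gaussian priors were used for general losses by \cite{JN18}, and the entropy equation in Theorem \ref{thm:minimax}(a) is that of Le Cam and \cite{Birge}; see also \cite{Neykov}. The self-bounding argument in Lemma \ref{lem:design} is modeled on \cite{KMR}. The selection rule behind Theorem \ref{thm:cons} is in the spirit of \cite{Vinokurov} and \cite{Cover}.

Section \ref{sec:prelim} fixes notation and Section \ref{sec:main} contains the main results. Sections \ref{sec:lin} and \ref{sec:arma} treat linear and fARMA processes, and Section \ref{sec:end} discusses limitations. Proofs are in Appendix \ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Let $\B\neq\{0\}$ be a real separable Banach space, and let $U$ be the closed unit ball of its dual $\B^*$. For $a\ge1$, let $\Zs$ be the Banach space of sequences $z=(z_j)_{j\ge1}$ in $\B$ with $\|z\|^2=\sum_jj^{-2a}\|z_j\|^2<\infty$. We call the elements of $\Zs^*$ \emph{rows}. A row is a sequence $\theta=(\theta_j)$ in $\B^*$ acting by $\theta(z)=\sum_j\theta_j(z_j)$, and we write
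\[
\|\theta\|_*=\Big(\sum_jj^{2a}\|\theta_j\|^2\Big)^{1/2},\qquad \|\theta\|_1=\sum_j\|\theta_j\|\le2\|\theta\|_* .
\]
A \emph{filter} is a bounded operator $\Psi\colon\Zs\to\B$, $\Psi z=\sum_j\psi_j(z_j)$. A row or filter has \emph{order} $p\le\infty$ if its components vanish beyond lag $p$. Any seminorm $\ell$ on rows extends to filters by
\[
\ell(\Psi)=\sup_{f\in U}\ell(f\circ\Psi).
\]
Thus $\|\Psi\|_*$ is the operator norm on $\Zs$, and $\|\Psi\|_1\ge\sup_j\|\psi_j\|$ is the operator norm on bounded sequences.

For a subset $T$ of a Hilbert space with isonormal Gaussian process $g$, put $w(T)=\E\sup_{t\in T}|g(t)|$ and $\rad(T)=\sup_{t\in T}|t|$. Positive constants $c,C$, and those implied by $\asymp$, never depend on the sample size $N$. Throughout, $\sigma=N^{-1/2}$.

\subsection{Invertible processes}

Let $(X_k)$ be strictly stationary in $\B$ with $\E\|X_0\|^2<\infty$, and let $\F_k$ be generated by $X_j$, $j\le k$. The past $Z_k=(X_{k-1},X_{k-2},\dots)$ is a square-integrable element of $\Zs$. We call the process \emph{invertible} with filter $\Psi$ if $\eps_k=X_k-\Psi Z_k$ satisfies $\E(\eps_k\mid\F_{k-1})=0$. The covariances of the past and of the innovations are described by the Hilbertian seminorms
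\[
|\theta|_X^2=\E\,\theta(Z_0)^2,\qquad |f|_\eps^2=\E f(\eps_0)^2,\qquad|\theta|_\eps^2=\sum_j|\theta_j|_\eps^2 .
\]
The innovations are \emph{nondegenerate} if $|f|_\eps>0$ for all $f\neq0$.

We observe $X_1,\dots,X_N$. An estimator is a sequence of operators $\hat\psi_j$ such that each $\hat\psi_j(x)$ is a measurable function of the sample. Let $\tilde X_k$ be the first point of a fixed dense sequence in $\B$ that lies within $1/N$ of $X_k$, and put
\[
Z_k^0=(X_{k-1},\dots,X_1,0,\dots),\qquad \tilde Z_k=(\tilde X_{k-1},\dots,\tilde X_1,0,\dots).
\]
Our estimators use only the countably valued $\tilde X_k$, so all choices made in their construction are automatically measurable. For $1\le k\le N$,
\begin{equation}\label{eq:trunc}
\E\|Z_k-Z_k^0\|^2\le Ck^{1-2a},\qquad\E\|Z_k-\tilde Z_k\|^2\le C/k .
\end{equation}

\section{Estimation of the operators in the invertible representation}\label{sec:main}

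\subsection{Consistency}

\begin{assumption}\label{as:erg}
The process is ergodic and invertible, its innovations are nondegenerate, and $\sum_jj^2\|\psi_j\|^2<\infty$.
\end{assumption}

\begin{theorem}\label{thm:cons}
Let $a=1$.
\begin{itemize}
\item[\textnormal{(a)}] For every norm-separable set $\mathcal S$ of filters there are estimators with $\|\hat\Psi_N-\Psi\|_*\to0$ a.s.\ whenever Assumption \ref{as:erg} holds and $\Psi\in\mathcal S$. If $\B^*$ is separable, a single sequence of estimators has this property whenever Assumption \ref{as:erg} holds and all $\psi_j$ are compact.
\item[\textnormal{(b)}] Suppose that $\B^*$ is not separable, and fix a nondegenerate centered Gaussian law for i.i.d.\ innovations. For every sequence of estimators there is an fAR$(1)$ process, with $\psi_1$ of rank one and norm $1/2$, such that $\|\hat\psi_{1,N}-\psi_1\|\ge1/8$ a.s.\ for all $N$.
\end{itemize}
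\end{theorem}

Compactness is therefore enough in $L^u[0,1]$ for $1<u<\infty$, but not in $L^1[0,1]$ or $C[0,1]$. In the latter spaces, part (a) still covers all integral operators with continuous kernels.

\subsection{A risk bound in every Banach space}

From now on $a>1$ and $M\ge1$ are fixed.

\begin{assumption}\label{as:noise}
\textnormal{(a)} The innovations are i.i.d., and $\E\exp f(\eps_0)\le\exp(M^2|f|^2_\eps/2)$ for all $f\in\B^*$. There is a centered Gaussian element $G$ of $\B$ with the same covariance, and $\E\|G\|\le M$.

\textnormal{(b)} The formal inverse $\I+\sum_j\phi_jz^j$ of $\I-\sum_j\psi_jz^j$ defines a filter $\Phi=(\phi_j)$ with $\|\Phi\|_*\le M$, and $X_k=\eps_k+\sum_j\phi_j(\eps_{k-j})$.
\end{assumption}

\begin{assumption}\label{as:class}
We have $f\circ\Psi\in K$ for all $f\in U$, where $K$ is a known symmetric, convex, weak$^*$ compact set of rows with $\sup_{\theta\in K}\|\theta\|_*\le M$.
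\end{assumption}

Let $E$ be the linear span of $K$, normed by the gauge $\|\cdot\|_K$. The loss is any seminorm $\ell$ on $E$ that is bounded on $K$. Let $H_X$ be the Hilbert space generated by $(E,|\cdot|_X)$, and define
\begin{equation}\label{eq:rho}
\rho_X(\sigma)=\inf\Big\{r+\sigma w(T)\colon r\ge0,\ T\subset H_X,\ \ell(\theta)\le r+\sup_{t\in T}|\langle t,\theta\rangle_X|\text{ for all }\theta\in K\Big\}.
\end{equation}
This is the best compromise between a bias $r$ and the cost of estimating the linear functionals in $T$. We define $H_\eps$ and $\rho_\eps$ in the same way from $|\cdot|_\eps$.

To construct the estimator, let $N\ge8$ and $J=\lfloor\log_2N\rfloor-2$. Take successive intervals $I_0<I_1<\dots<I_J$ of integers in $(N/2,N]$, of lengths $m_l=\lfloor2^{-l-2}N\rfloor$. The empirical covariance and cross-covariance operators on block $l$ are
\[
\hat C_l\theta=\frac1{m_l}\sum_{k\in I_l}\theta(\tilde Z_k)\tilde Z_k,\qquad
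\hat D_l\theta=\frac1{m_l}\sum_{k\in I_l}\theta(\tilde Z_k)\tilde X_k .
\]
Put $Q_l(\theta)=\theta(\hat C_l\theta)$ and $L_j=\sqrt{\log(j+1)}$.

\medskip\noindent\emph{Step 1: test points.} Among sequences $(z_j)$ in $\Zs$ with $\theta(z_j)^2\le Q_0(\theta)$ for all $\theta\in E$ and all $j$, choose one that minimizes
\begin{equation}\label{eq:step1}
\sup\{\ell(\theta)\colon\theta\in K,\ |\theta(z_j)|\le\sigma L_j\text{ for all }j\}
\end{equation}
within a factor 2. The choice is made as a function of $Q_0$. (The infimum is zero only if $\ell$ vanishes on $K$.)

\medskip\noindent\emph{Step 2: regularization level.} For $\tau>0$ put $\tn\theta_l^2=Q_0(\theta)+4^l\tau^2\|\theta\|_K^2$. Let $\hat\tau$ be the smallest $\tau\in\{\sigma,2\sigma,4\sigma,\dots\}$ such that
\begin{equation}\label{eq:adm}
|Q_l(\theta)-Q_0(\theta)|\le\tfrac18\tn\theta_l^2,\qquad\theta\in E,\quad1\le l\le J.
\end{equation}

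\noindent\emph{Step 3: Yule--Walker recursion.} For each $j$, start from $z^1=z_j$ and, with $\tau=\hat\tau$, compute
\begin{equation}\label{eq:rec}
s_l\in\operatorname*{arg\,min}_{s\in E}\big\{\tfrac12\tn s_l^2-s(z^l)\big\},\qquad z^{l+1}=(\hat C_0-\hat C_l)s_l,\qquad 1\le l\le J.
\end{equation}
A minimizer exists by weak$^*$ compactness and is chosen as a function of $(Q_0,z^l,\tau)$. Estimate $\Psi z_j$ by $\hat y_j=\sum_{l=1}^J\hat D_ls_l$.

\medskip\noindent\emph{Step 4: fit.} Among filters $\Psi'$ satisfying Assumption \ref{as:class}, let $\hat\Psi$ minimize $d(\Psi')=\sup_j\|\Psi'z_j-\hat y_j\|/L_j$ up to an additive error $\sigma$.

\begin{theorem}\label{thm:upper}
Under Assumptions \ref{as:noise} and \ref{as:class}, there is a constant $C$ depending only on $a$ and $M$ such that
\[
\E\,\ell(\hat\Psi-\Psi)\le C\rho_X(N^{-1/2}),\qquad N\ge8 .
\]
For the unknown loss $\ell=|\cdot|_X$, the estimator that uses $Q_0^{1/2}$ in place of $\ell$ in \eqref{eq:step1} has risk at most $C(\rho_X(\sigma)+\sigma)$.
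\end{theorem}

The estimator uses only $K$ and $\ell$, whereas the bound is expressed through the true covariance. The constant does not depend on the space $\B$.

\subsection{Minimax optimality}

Let $V\neq\{0\}$ be a subspace of $\B^*$ with its own norm, whose unit ball is weak$^*$ compact. For $p\in\mathbb N\cup\{\infty\}$, consider the Sobolev-type class
\[
K=K_{V,p}=\Big\{\theta\text{ of order }p\colon\sum_jj^{2a}\|\theta_j\|_V^2\le1\Big\}.
\]
The choice $V=\B^*$ imposes neither smoothness nor compactness on the $\psi_j$. Fix a nondegenerate centered Gaussian element $G$, and let $M$ be at least $\E\|G\|$ and $\sup_K\|\theta\|_*$. Let $\mathcal P$ be the set of processes that satisfy Assumptions \ref{as:noise} and \ref{as:class} with this $G$ and $K$. The minimax risk is
\[
\mathcal R_N(\ell)=\inf_{\hat\Psi}\sup_{\mathcal P}\E\,\ell(\hat\Psi-\Psi).
\]

Let $\mathfrak n(\delta)$ be the largest number of points in $\{\theta\in K\colon|\theta|_\eps\le2\delta\}$ whose mutual $|\cdot|_\eps$-distances exceed $\delta$. Define
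\begin{align*}
\delta_N&=\sup\{\delta>0\colon\log\mathfrak n(\delta)\ge N\delta^2\},\\
\pi_N^2&=\sup\Big\{\sum_{i=1}^n\|\theta^i\|_1^2\colon\ \sum_{i=1}^n\|\theta^i\|_K^2\le1,\ \ \Big|\sum_{i=1}^nv_i\theta^i\Big|_\eps^2\le\frac{|v|^2}N\text{ for all }v\in\mathbb R^n\Big\},
\end{align*}
where the second supremum is over all finite families in $E$. Recall that a normed space has \emph{type 2} if $\E\|\sum g_ix_i\|^2\le C\sum\|x_i\|^2$ for i.i.d.\ standard normal $g_i$ and all finite families $(x_i)$. It has \emph{cotype 2} if the reverse inequality holds with some positive constant.

\begin{theorem}\label{thm:minimax}
The following rates hold, and the estimators of Theorem \ref{thm:upper} attain them.
\begin{itemize}
\item[\textnormal{(a)}] For every $\B$, $V$ and $G$, and for $p=\infty$, we have $\mathcal R_N(|\cdot|_X)\asymp\delta_N\le CN^{-1/4}$.
\item[\textnormal{(b)}] If $\B^*$ has cotype 2 and $V$ has type 2, then $\mathcal R_N(\|\cdot\|_1)\asymp\pi_N$ for every $G$ and every $p\le\infty$.
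\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(a)] The square of $|\hat\Psi-\Psi|_X$ is the largest excess mean squared error in forecasting $f(X_k)$, $f\in U$, on an independent copy of the process. In $C[0,1]$ it is the supremum over $t$ of the excess error in forecasting $X_k(t)$.
\item[(b)] The duals of Hilbert spaces, of $C[0,1]^d$ and of $L^u$, $2\le u<\infty$, have cotype 2. Reproducing kernel Hilbert spaces and the Sobolev spaces $W^{s,u}$, $2\le u<\infty$, have type 2; see \citet[Chapter 9]{LT}.
\item[(c)] The lower bounds allow the estimator to know the innovation law. Not knowing it thus costs at most a constant factor.
\end{itemize}
\end{remark}

\begin{example}\label{ex:sob}
Let $\B=C(\mathbb T)$ or $\B=L^u(\mathbb T)$, $2\le u<\infty$, on the circle $\mathbb T$. Let $V=H^s$ with $s>0$, and suppose that $|h|_\eps\asymp\|h\|_{H^{-\nu}}$ with $\nu>1/2$. If $2s/(2s+2\nu+1)<(2a-1)/(2a+1)$, then for every $p\le\infty$,
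\[
\mathcal R_N(\|\cdot\|_1)\asymp N^{-s/(2s+2\nu+1)} .
\]
For comparison, the Hilbert space fAR(1) example of \cite{KRA} has the exponent $s/(2s+8\nu+5)$, although for the stronger Hilbert--Schmidt norm and a two-sided Sobolev condition.
\end{example}

\begin{example}\label{ex:bv}
The estimator can be optimal outside the scope of Theorem \ref{thm:minimax}(b), and the rate can depend on the geometry of $\B$. Let $G$ be Brownian motion and $a\ge2$. Let $V$ consist of the functions of bounded variation on $[0,1]$, normed by $\sup|h|+\mathrm{TV}(h)$. This allows Volterra kernels, which jump on the diagonal. For every $p\le\infty$,
\[
\mathcal R_N(\|\cdot\|_1)\asymp
\begin{cases}
N^{-1/5},&\B=C[0,1]\text{, or }\B=L^u[0,1]\text{ with }5/2<u<\infty,\\
(\log N/N)^{(u-1)/(3u)},&\B=L^u[0,1]\text{ with }1<u<5/2,
\end{cases}
\]
and $\hat\Psi$ attains these rates. The two regimes correspond to the dense and sparse cases of \cite{DJKP}.
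\end{example}

\section{Consequences for causal linear processes}\label{sec:lin}

Given $\hat\Psi$, put $\hat\phi_0=\I$ and $\hat\phi_i=\sum_{j=1}^i\hat\psi_j\hat\phi_{i-j}$, as in \cite{KRA}. Let $\Lambda=1+2M$. Define $\hat\Phi=(\hat\phi_i)_{i\ge1}$ if $1+\|(\hat\phi_i)_{i\ge1}\|_1\le2\Lambda$, and $\hat\Phi=0$ otherwise. The next bound covers all lags at once.

\begin{corollary}\label{cor:lin}
Under Assumptions \ref{as:noise} and \ref{as:class}, $\|\hat\Phi-\Phi\|_1\le2\Lambda^2\|\hat\Psi-\Psi\|_1$. Moreover, the minimax risks over $\mathcal P$ for estimating $\Phi$ and $\Psi$ in $\|\cdot\|_1$ are of the same order. In particular, Theorem \ref{thm:minimax}\textnormal{(b)} and Examples \ref{ex:sob} and \ref{ex:bv} also hold for $\Phi$.
\end{corollary}

\section{Consequences for fARMA processes}\label{sec:arma}

For given finite orders $p,q$, consider
\begin{equation}\label{eq:arma}
X_k=\sum_{i=1}^p\alpha_i(X_{k-i})+\eps_k+\sum_{j=1}^q\beta_j(\eps_{k-j}).
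\end{equation}
Write $\alpha(z)=\I-\sum\alpha_iz^i$ and $\beta(z)=\I+\sum\beta_jz^j$. Call $(\alpha,\beta)$ \emph{regular} if all $\alpha_i,\beta_j$ are compact and both polynomials are invertible for all complex $|z|\le1$. Call it \emph{identifiable} if no other regular pair of orders at most $(p,q)$ has the same transfer function $\alpha(z)^{-1}\beta(z)$.

\begin{theorem}\label{thm:arma}
Let $\B^*$ be separable. There are estimators such that $\|\hat\alpha_i-\alpha_i\|\to0$ and $\|\hat\beta_j-\beta_j\|\to0$ a.s.\ for all $i,j$, whenever $(\alpha,\beta)$ is regular and identifiable and $(X_k)$ is the causal solution of \eqref{eq:arma} driven by stationary, ergodic, nondegenerate, square-integrable martingale differences.
\end{theorem}

For rates, note that $\sum_j\psi_jz^j=\beta(z)^{-1}(\beta(z)-\alpha(z))$, and that the Taylor coefficients of $\beta^{-1}$ and $\alpha^{-1}$ decay geometrically. Suppose that the adjoints of the $\alpha_i$ and $\beta_j$ map $\B^*$ boundedly into $V$. Then the rows of $\Psi$ lie in a multiple of $K_{V,\infty}$ for every $a$, so Theorem \ref{thm:upper} and Corollary \ref{cor:lin} apply under Assumption \ref{as:noise}(a). In particular, fAR operators ($\alpha_j=\psi_j$) and fMA operators ($\beta_j=\phi_j$) can be estimated at the rates of Examples \ref{ex:sob} and \ref{ex:bv}.

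\section{Concluding remarks}\label{sec:end}

Invertible processes can be estimated without an inner product, a basis or an eigendecomposition. Separability of the dual decides whether consistency is possible for all compact operators, and \eqref{eq:rho} bounds the risk in every space.

Our assumptions on the innovations are stronger than the white noise condition of \cite{KRA}, who assume a convergence rate for the empirical covariances in addition. We have proved optimality in operator norm only under Theorem \ref{thm:minimax}(b) and in Example \ref{ex:bv}, and we make no claim of computational efficiency. Sharp rates for the separate AR and MA parts of a mixed model, adaptation to $V$, and nonlinear models are not treated.

\appendix
\section{Appendix}\label{sec:app}

We write $\|\cdot\|_{L^n}$ for moments of random variables and use the following published results.
\begin{itemize}
\item[(F1)] \citep{Talagrand} If $w(T)<\infty$, there are vectors $e_j$ of norm at most 1 with $\sup_{t\in T}|\langle t,x\rangle|\le Cw(T)\sup_j|\langle e_j,x\rangle|/L_j$ for all $x$.
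\item[(F2)] (A consequence of (F1).) If $Y(t)$ is linear in $t$ and $\E e^{Y(t)}\le e^{\kappa^2|t|^2/2}$, then $\|\sup_T|Y(t)|\|_{L^n}\le C\kappa\sqrt n\,w(T)$ for $n\ge1$. For $T=U$ with the norm $|\cdot|_\eps$, we have $w(U)=\E\|G\|$.
\item[(F3)] (Chevet's inequality; \citealp[Section 8.7]{Vershynin}.) $w(\{x\otimes y\colon x\in T,y\in T'\})\le C(w(T)\rad(T')+\rad(T)w(T'))$.
\item[(F4)] \citep{LMPV} Under Assumption \ref{as:noise}(a), the variable $\sup_{f\in U}|(\sum_{k=1}^mf(\eps_k)^2)^{1/2}-\sqrt m|f|_\eps|$ has $L^8$ norm at most $C(M)$, for all $m$.
\item[(F5)] \citep[Theorem 3.1.1]{PG} For independent $\eps_k$, an independent copy $(\eps_k')$, and finitely many Banach space valued kernels $b_{kl}$, we have $\E\|\sum_{k\ne l}b_{kl}(\eps_k,\eps_l)\|^4\le C\,\E\|\sum_{k\ne l}b_{kl}(\eps_k,\eps'_l)\|^4$.
\end{itemize}

\subsection{Consistency}

In this subsection $a=1$.

\begin{lemma}\label{lem:select}
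Fix $q\ge0$, $p\le\infty$ and a separable set $\mathcal S$ of filters of order $p$. There are estimators with $\|\hat\Psi_N-\Psi\|_*\to0$ a.s.\ whenever $(X_k)$ is stationary, ergodic and square-integrable, $\Psi\in\mathcal S$, and:
\begin{itemize}
\item[\textnormal{(i)}] $\E(X_k-\Psi Z_k\mid\F_{k-q-1})=0$;
\item[\textnormal{(ii)}] no nonzero row $\theta$ of order $p$ satisfies $\E(\theta(Z_k)\mid\F_{k-q-1})=0$.
\end{itemize}
\end{lemma}

\begin{proof}[\textbf{Proof}]
By discarding observations, we may let $N$ run through the powers of two. Let $(f_l)$ be weak$^*$ dense in $U$. List the sines and cosines of all finite rational combinations of the $f_l(x_j)$ as $\chi_i(x_1,\dots,x_i)$, $i\ge1$, allowing repetitions. Put $\tilde\chi_{ik}=\chi_i(\tilde X_{k-q-1},\dots,\tilde X_{k-q-i})$ and
\[
z_{iN}=\frac1N\sum_{k=q+i+1}^N\tilde\chi_{ik}\tilde Z_k,\qquad y_{iN}=\frac1N\sum_{k=q+i+1}^N\tilde\chi_{ik}\tilde X_k .
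\]
Let $\mathcal C_N$ be the set of filters $\Psi'$ of order $p$ with $|f_l(y_{iN}-\Psi'z_{iN})|\le N^{-1/4}$ for all $i,l\le\log N$.

By (i), the variables $\tilde\chi_{ik}f_l(X_k-\Psi Z_k)$ are orthogonal at distances greater than $q$. With \eqref{eq:trunc}, this gives $\E|f_l(y_{iN}-\Psi z_{iN})|\le CN^{-1/2}$ uniformly in $i,l$. By Markov's inequality and the Borel--Cantelli lemma, a.s.\ $\Psi\in\mathcal C_N$ for all large $N$.

Each $\chi_i$ is Lipschitz, and $\|Z_k-Z_k^0\|\to0$ a.s. The ergodic theorem in the separable space $\Zs$ therefore gives $z_{iN}\to\bar z_i=\E[\chi_i(X_{-q-1},\dots,X_{-q-i})Z_0]$ a.s. If a row $\theta$ annihilates all $\bar z_i$, then $\E(\theta(Z_0)\mid\F_{-q-1})=0$ by uniqueness of Fourier transforms. By (ii) and the Hahn--Banach theorem, the $\bar z_i$, truncated at lag $p$, span a dense subspace of the sequences supported on the first $p$ lags. Hence any bounded sequence $\Psi_N\in\mathcal C_N$ satisfies $f_l(\Psi_Nz)\to f_l(\Psi z)$ for all $l$ and $z$. The norm $\|\cdot\|_*$ is lower semicontinuous under this convergence.

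Let $(\Psi^{n})$ be dense in $\mathcal S$. Put $d_N(n)=\operatorname{dist}(\Psi^n,\mathcal C_N)$ and $d_\infty(n)=\|\Psi^n-\Psi\|_*$. We have shown that a.s.\ $d_N\le d_\infty$ for large $N$, and that $d_N(n)\to d_\infty(n)$ for each $n$. Let $n_N(r)$ be the first $n$ with $d_N(n)\le2^{-r}$, or 1 if there is none. For fixed $r$, it eventually equals the first $n$ with $d_\infty(n)\le2^{-r}$. Let $r_N$ be the largest $r\le N$ such that
\[
\|\Psi^{n_N(s)}-\Psi^{n_N(s+1)}\|_*\le2^{1-s}\qquad\text{for all }1\le s<r,
\]
and set $\hat\Psi_N=\Psi^{n_N(r_N)}$. For fixed $r$ and large $N$ we have $r_N\ge r$, and so $\|\hat\Psi_N-\Psi\|_*\le2^{-r}+\sum_{s\ge r}2^{1-s}=5\cdot2^{-r}$.
\end{proof}

All lower bounds use the following construction. Let the innovations be i.i.d.\ copies of a Gaussian $G$. Choose $f_0$ with $|f_0|_\eps=1$ and put $e=\E[f_0(G)G]$. Then $f_0(e)=1$ and $|f(e)|\le|f|_\eps$ for all $f$. By the Cameron--Martin theorem, the law of $G+te$ has density $\exp(tf_0(x)-t^2/2)$ with respect to that of $G$. Let $P$ be the law of a sample from a stationary causal process $X_k=\theta(Z_k)e+\eps_k$, and let $P_0$ correspond to $\theta=0$. Conditioning on $\F_0$ and using convexity and the chain rule for the Kullback--Leibler divergence, we get
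\begin{equation}\label{eq:kl}
\KL(P,P_0)\le\tfrac12N|\theta|_X^2 .
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:cons}}]
(a) Apply Lemma \ref{lem:select} with $q=0$ and $p=\infty$. For (ii), let $\theta_j$ be the first nonzero component of $\theta$. Then $\E[\theta(Z_k)\theta_j(\eps_{k-j})]=|\theta_j|_\eps^2>0$.

If all $\psi_j$ are compact, so is $\Psi$, because it is the norm limit of its truncations. The map $f\mapsto f\circ\Psi$ is then continuous from the compact metrizable space $(U,\text{weak}^*)$ to $\Zs^*$. The compact filters thus embed isometrically in $C(U;\Zs^*)$, which is separable if $\B^*$ is.

(b) By Riesz's lemma, there is an uncountable set of unit vectors $h\in\B^*$ with mutual distances at least $1/2$. The operators $\psi^h=h(\cdot)e/(2\|e\|)$ have mutual distances at least $1/4$. For fixed $N$, the events $\{\|\hat\psi_{1,N}-\psi^h\|<1/8\}$ are disjoint, so only countably many have positive $P_0$-probability. Hence there is an $h$ for which they are $P_0$-null for every $N$. By \eqref{eq:kl}, the law of the sample under $\psi^h$ is absolutely continuous with respect to $P_0$.
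\end{proof}

Define $(\theta*\Psi)_j=\sum_{i<j}\theta_i\circ\psi_{j-i}$. For a causal process, put $\bar\theta=\theta+\theta*\Phi$. Then
\begin{equation}\label{eq:bar}
\theta(Z_k)=\sum_j\bar\theta_j(\eps_{k-j}),\qquad|\theta|_X=|\bar\theta|_\eps,\qquad\theta=\bar\theta-\bar\theta*\Psi .
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:arma}}]
By causality and invertibility, $\F_k$ is generated by $\eps_j$, $j\le k$. The $\psi_j$ are compact and decay geometrically. Theorem \ref{thm:cons} thus gives consistent estimators of each $\psi_j$, and hence of each $\phi_j$.

Next apply Lemma \ref{lem:select} to the compact filter $(\alpha_1,\dots,\alpha_p)$. Condition (i) follows from \eqref{eq:arma}. If $\theta\ne0$ violates (ii), then \eqref{eq:bar} and nondegeneracy give $\bar\theta_j=0$ for $j>q$. For small $x\in\B\setminus\{0\}$, the operators $\alpha_i+\theta_i(\cdot)x$ and $\beta_j-\bar\theta_j(\cdot)x$ then form a different regular pair with the same transfer function. This contradicts identifiability, so the $\alpha_i$ can be estimated consistently. Finally, $\beta(z)=\alpha(z)(\I+\sum\phi_jz^j)$ expresses each $\beta_j$ as a polynomial in operators already estimated.
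\end{proof}

\subsection{The upper bound}

Now let $a>1$. Write $[\theta]_V=(\sum_jj^{2a}\|\theta_j\|_V^2)^{1/2}$, so that $[\cdot]_{\B^*}=\|\cdot\|_*$. We have
\begin{equation}\label{eq:conv}
\|\theta*\Psi\|_1\le\|\theta\|_1\|\Psi\|_1,\qquad[\theta*\Psi]_V\le C\|\theta\|_*[\Psi]_V .
\end{equation}
The first bound is the triangle inequality. For the second, use $j^a\le2^a(i^a+(j-i)^a)$. The part with $i^a$ is bounded by Young's inequality and $\|\theta_i\circ\psi_l\|_V\le\|\theta_i\|l^{-a}[\Psi]_V$. The part with $(j-i)^a$ is at most $\|\theta\|_1[\Psi]_V$. In particular, $\|\bar\theta\|_*\le C\|\theta\|_*$.

\begin{lemma}\label{lem:design}
Let Assumption \ref{as:noise} hold, let $\eta>0$, and let $I$ be an interval of $m$ integers. There is a random variable $\Omega\ge0$ with $\E\Omega\le C(a,M,\eta)/m$ such that, for all rows $\theta$,
\[
\Big|\frac1m\sum_{k\in I}\theta(Z_k)^2-|\theta|_X^2\Big|\le\eta|\theta|_X^2+\Omega\|\theta\|_*^2 .
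\]
\end{lemma}

\begin{proof}[\textbf{Proof}]
By \eqref{eq:bar} we may assume that $X_k=\eps_k$. Denote the left side by $\Delta(\theta)$. For $\delta\ge m^{-1/2}$, let $A_\delta=\{\theta\colon\|\theta\|_*\le1,\ |\theta|_\eps\le\delta\}$ and $S_\delta=\sup_{A_\delta}\Delta$. We claim that
\begin{equation}\label{eq:S}
\|S_\delta\|_{L^4}\le C\delta m^{-1/2}.
\end{equation}
The left side is finite by (F2). By monotone convergence, it suffices to treat rows of a fixed finite order, with constants independent of that order. We expand the square in $\Delta$.

\emph{Diagonal terms.} Since $\|\theta_j\|\le j^{-a}$, (F4) provides variables $D_j$ with $\|D_j\|_{L^8}\le C$ and
\[
\Big|\frac1m\sum_k\theta_j(\eps_{k-j})^2-|\theta_j|_\eps^2\Big|\le\frac{2|\theta_j|_\eps\, j^{-a}D_j}{\sqrt m}+\frac{j^{-2a}D_j^2}m .
\]
The sum over $j$ is at most $2\delta D/\sqrt m+D^2/m$, where $D^2=\sum_jj^{-2a}D_j^2$. Its $L^4$ norm is at most $C\delta m^{-1/2}$.

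\emph{Off-diagonal terms.} By (F5), it suffices to bound the supremum over $A_\delta$ of
\begin{equation}\label{eq:off}
\Big|\frac1m\sum_j\sum_{k\in I}\theta_j(\eps_{k-j})\,y^j_k(\theta)\Big|,\qquad y_k^j(\theta)=\sum_{i>j}\theta_i(\eps'_{k-i}).
\end{equation}
Let $Y_j=\{y^j(\theta)\colon\theta\in A_\delta\}\subset\mathbb R^m$. Setting components of a row to zero preserves $A_\delta$, so $\rad(Y_j)^2\le m(\delta^2+S'_\delta)$, where $S_\delta'$ is a copy of $S_\delta$. Also,
\[
w(Y_j)\le\E_g\Big(\sum_{i>j}i^{-2a}\Big\|\sum_kg_k\eps'_{k-i}\Big\|^2\Big)^{1/2},
\]
so (F2), applied given $g$, yields $\|w(Y_j)\|_{L^4}\le C\sqrt m\,j^{1/2-a}$. Put
\[
T_j=\{f\in U\colon|f|_\eps\le\delta j^{a-1/2}\},\qquad W_j=\frac1m\sup_{f\in T_j,\,y\in Y_j}\Big|\sum_ky_kf(\eps_{k-j})\Big| .
\]
Applying (F2) and (F3) given $\eps'$, we obtain $\|W_j\|_{L^4}\le Cm^{-1/2}(\delta+\|S_\delta\|_{L^4}^{1/2})$.

For $\theta\in A_\delta$, let $t_j=\max\{\|\theta_j\|,\,j^{1/2-a}|\theta_j|_\eps/\delta\}$. Then $\theta_j\in t_jT_j$ and $\sum_jj^{2a-1}t_j^2\le2$. Hence \eqref{eq:off} is at most $\sum_jt_jW_j\le(2\sum_jj^{1-2a}W_j^2)^{1/2}$. Since $a>1$, the two parts together give
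\[
\|S_\delta\|_{L^4}\le Cm^{-1/2}\big(\delta+\|S_\delta\|_{L^4}^{1/2}\big),
\]
which implies \eqref{eq:S}.

Now let $\Omega=\sup_{\|\theta\|_*\le1}(\Delta(\theta)-\eta|\theta|_\eps^2)$. If $\Omega>\eta\delta^2$, some $\theta$ in the unit ball has $\Delta(\theta)>\eta(|\theta|_\eps^2+\delta^2)$. Shrinking $\theta$ into $A_\delta$ if necessary shows that $S_\delta>\eta\delta^2$. By \eqref{eq:S}, $\mathbb P(\Omega>\eta\delta^2)\le C(m\delta^2)^{-2}$ for $\delta^2\ge1/m$. Integrating this bound completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:upper}}]
\emph{The regularization level.} Combine Lemma \ref{lem:design} for $\eta=1/50$ with \eqref{eq:trunc} and the inequality $|x^2-y^2|\le\eta y^2+(1+1/\eta)(x-y)^2$. This gives
\[
\big|Q_l(\theta)-|\theta|_X^2\big|\le\tfrac1{20}|\theta|_X^2+\Omega_l\|\theta\|_K^2,\qquad\E\Omega_l\le C2^l\sigma^2 .
\]
It follows that $|Q_l(\theta)-Q_0(\theta)|\le\frac18Q_0(\theta)+(2\Omega_0+\Omega_l)\|\theta\|_K^2$. Put $\tau_*^2=16\sum_{l=0}^J4^{-l}\Omega_l$. Then \eqref{eq:adm} holds for all $\tau\ge\tau_*$, and therefore
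\begin{equation}\label{eq:tau}
\hat\tau\le\sigma+2\tau_*,\qquad\|\tau_*\|_{L^2}\le C\sigma .
\end{equation}
Moreover, for $\theta\in E$,
\begin{equation}\label{eq:equiv}
|\theta|_X\le2Q_0(\theta)^{1/2}+\tau_*\|\theta\|_K,\qquad Q_0(\theta)^{1/2}\le2|\theta|_X+\tau_*\|\theta\|_K .
\end{equation}

\emph{The test points.} Let $(r,T)$ be feasible in \eqref{eq:rho}, and take $e_j$ from (F1). By \eqref{eq:equiv} and the Hahn--Banach theorem, $\langle e_j,\cdot\rangle_X=2e_j'+e_j''$ on $E$, with linear functionals satisfying $|e_j'|\le Q_0^{1/2}$ and $|e_j''|\le\tau_*\|\cdot\|_K$. The functional $e_j'$ vanishes when all $\theta(\tilde Z_k)$, $k\in I_0$, vanish. It is therefore evaluation at a point of $\Zs$, and these points are feasible in Step 1. If $\theta\in K$ and $|e_j'(\theta)|\le\sigma L_j$ for all $j$, then $\ell(\theta)\le r+Cw(T)(\sigma+\tau_*)$. Hence the value $\hat\rho$ of \eqref{eq:step1} at the chosen points satisfies
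\begin{equation}\label{eq:rhohat}
\hat\rho\le C(1+\tau_*/\sigma)\rho_X(\sigma).
\end{equation}

\emph{The recursion.} Let $\tau=\hat\tau$ and $A_l=4^{1-l}$. We show by induction that $|\theta(z^l)|\le A_l\tn\theta_l$ on $E$. For $l=1$ this holds by Step 1. Suppose it holds for $l$. Comparing $s_l$ with its multiples gives $\tn{s_l}_l^2=s_l(z^l)$, so $\tn{s_l}_l\le A_l$. Polarizing \eqref{eq:adm} then gives
\[
|\theta(z^{l+1})|\le\tfrac14\tn{s_l}_l\tn\theta_l\le A_{l+1}\tn\theta_{l+1},
\]
which completes the induction. Comparing $s_l$ with $s_l\pm t\theta$ as $t\downarrow0$, and using \eqref{eq:adm} once more, we also get
\begin{equation}\label{eq:foc}
\sup_{\theta\in K}|\theta(z^l-\hat C_0s_l)|\le4^l\hat\tau^2\|s_l\|_K\le2^l\hat\tau A_l,\qquad Q_l(s_l)\le2A_l^2 .
\end{equation}
Put $r_k=\tilde X_k-X_k+\Psi(Z_k-\tilde Z_k)$, so that $\tilde X_k=\Psi\tilde Z_k+\eps_k+r_k$. Summing the identities $z^l=(z^l-\hat C_0s_l)+\hat C_ls_l+z^{l+1}$ yields
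\begin{equation}\label{eq:dec}
\hat y_j-\Psi z_j=\sum_{l=1}^J\frac1{m_l}\sum_{k\in I_l}s_l(\tilde Z_k)(\eps_k+r_k)-\sum_{l=1}^J\Psi(z^l-\hat C_0s_l)-\Psi z^{J+1}.
\end{equation}
Since $\|\Psi z\|\le\sup_{\theta\in K}|\theta(z)|$, the middle sum has norm at most $4\hat\tau$. The last term has norm at most $4^{-J}(\sup_KQ_0^{1/2}+2^{J+1}\hat\tau)$. The terms containing $r_k$ contribute at most $\sum_lA_l(2m_l^{-1}\sum_{k\in I_l}\|r_k\|^2)^{1/2}$. These three bounds do not depend on $j$. By \eqref{eq:trunc} and \eqref{eq:tau}, their $L^2$ norms are at most $C\sigma$.

\emph{The noise.} Because $\hat\tau$ depends on all blocks, we first run \eqref{eq:rec} from $z_j$ with a deterministic $\tau=2^i\sigma$. For $k\in I_l$, the weight $s_l(\tilde Z_k)$ is then a function of the innovations before time $k$. Let $\xi_{ijl}$ be the sum $m_l^{-1}\sum_{k\in I_l}s_l(\tilde Z_k)\eps_k$, stopped just before the sum of squared weights would exceed $2m_lA_l^2$. The stopped weights are still predictable, so successive conditioning gives
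\[
\E\exp f(\xi_{ijl})\le\exp(M^2A_l^2|f|_\eps^2/m_l),\qquad f\in\B^* .
\]
By (F2), $\Xi_{ij}=\sum_l\|\xi_{ijl}\|$ satisfies $\|\Xi_{ij}\|_{L^n}\le C\sqrt n\sum_lA_lm_l^{-1/2}\le C\sqrt n\,\sigma$ for all $n\ge1$. A union bound over $j$ shows that $\Xi_i=\sup_j\Xi_{ij}/L_j$ has $\|\Xi_i\|_{L^4}\le C\sigma$.

For the index $i$ with $2^i\sigma=\hat\tau$, no stopping occurs, by \eqref{eq:foc}. For this index,
\[
\Xi_i\le\hat\tau+\sum_{i'\ge0}\frac{\Xi_{i'}^2}{2^{i'}\sigma},
\]
and the right side has $L^2$ norm at most $C\sigma$. With \eqref{eq:dec}, this proves $\|d(\Psi)\|_{L^2}\le C\sigma$.

\emph{The fit.} For $f\in U$, the row $\theta=f\circ(\hat\Psi-\Psi)/2$ lies in $K$ and satisfies $|\theta(z_j)|\le(d(\Psi)+\sigma)L_j$ for all $j$. Dividing it by $1+d(\Psi)/\sigma$ makes it feasible in \eqref{eq:step1}. Thus
\[
\ell(\hat\Psi-\Psi)\le2(1+d(\Psi)/\sigma)\hat\rho ,
\]
and the first claim follows from \eqref{eq:tau}, \eqref{eq:rhohat} and the Cauchy--Schwarz inequality.

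If $\ell=|\cdot|_X$ and Step 1 uses $Q_0^{1/2}$, then \eqref{eq:equiv} gives \eqref{eq:rhohat} with $\rho_X(\sigma)+\sigma$ in place of $\rho_X(\sigma)$. It also gives $|\hat\Psi-\Psi|_X\le4(1+d(\Psi)/\sigma)\hat\rho+2\tau_*$. This proves the second claim.
\end{proof}

\subsection{Minimax rates}

In this subsection $K=K_{V,p}$, and constants may also depend on $\B$, $V$ and $G$.

\begin{lemma}\label{lem:transfer}
Uniformly over $\mathcal P$, we have $\rho_X\le C\rho_\eps$ for the loss $\|\cdot\|_1$. If $p=\infty$, the same holds with the loss $|\cdot|_X$ on the left and $|\cdot|_\eps$ on the right.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Let $A\theta$ be $\bar\theta$ truncated at lag $p$. By \eqref{eq:bar} and \eqref{eq:conv}, for $\theta\in E$,
\[
\|A\theta\|_K\le\|\theta\|_K+C\|\bar\theta\|_*\le C\|\theta\|_K,\qquad\|\theta\|_1\le C\|A\theta\|_1,\qquad|A\theta|_\eps\le|\theta|_X,
\]
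with equality in the last bound if $p=\infty$. So $A$ extends to a contraction $H_X\to H_\eps$. If $(r,T)$ is feasible for $\rho_\eps$, then $(Cr,CA^*T)$ is feasible for $\rho_X$. Finally, $w(A^*T)\le w(T)$ by the Sudakov--Fernique inequality.
\end{proof}

For the lower bounds, take Gaussian innovations and $\Psi_\theta z=\theta(z)e$, with $e$ as in \eqref{eq:kl}. Let $P_\theta$ be the law of the stationary sample. Let $P_\theta'$ be the law of the sample generated by $X_k=\theta(Z_k^0)e+\eps_k$, which is defined for every $\theta$. Any estimator $\hat\Psi$ yields $\hat\theta=f_0\circ\hat\Psi$, with $\ell(\hat\theta-\theta)\le\|f_0\|\,\ell(\hat\Psi-\Psi_\theta)$.

\begin{lemma}\label{lem:rankone}
There is $c_0>0$ such that, for $\|\theta\|_K\le c_0$, the process with filter $\Psi_\theta$ belongs to $\mathcal P$ and:
\begin{itemize}
\item[\textnormal{(a)}] $\frac12|\vartheta|_\eps\le|\vartheta|_X\le2|\vartheta|_\eps$ for all rows $\vartheta$;
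\item[\textnormal{(b)}] $\KL(P_\theta,P_0)\le2N|\theta|_\eps^2$ and $\KL(P_\theta,P'_\theta)\le C\|\theta\|_K^2$.
\end{itemize}
Consequently, suppose that $n\ge2$ points of $K$ satisfy $|\theta^i|_\eps^2\le C\sigma^2\log n$ and are $r$-separated in $\|\cdot\|_1$. Then $\mathcal R_N(\|\cdot\|_1)\ge cr$. If they are instead $r$-separated in $|\cdot|_\eps$, then $\mathcal R_N(|\cdot|_X)\ge cr$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
For small $c_0$, \eqref{eq:conv} and the Neumann series give $\|\Phi\|_*\le C\|\theta\|_K\le M$, and the rows of $\Psi_\theta$ lie in $K$. Since $X_k=\eps_k+e\sum_i\bar\theta_i(\eps_{k-i})$,
\[
\vartheta(Z_k)-\sum_j\vartheta_j(\eps_{k-j})=\sum_i\sum_j\vartheta_j(e)\,\bar\theta_i(\eps_{k-j-i}).
\]
As $|\vartheta_j(e)|\le|\vartheta_j|_\eps$, the right side has $L^2$ norm at most $|\vartheta|_\eps\sum_i|\bar\theta_i|_\eps\le|\vartheta|_\eps/2$. This proves (a), and \eqref{eq:kl} gives the first bound in (b). The argument for \eqref{eq:kl} also gives $\KL(P_\theta,P_\theta')\le\frac12\sum_k\E\,\theta(Z_k-Z_k^0)^2$, and \eqref{eq:trunc} applies.

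For the last claim, use the hypotheses $c\theta^i$ with $c$ small. Their divergences from $P_0$ are at most $(\log n)/100$. Fano's inequality, or Pinsker's inequality if $n=2$, bounds the error probability of every test away from zero.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:minimax}}]
(a) Let $G_j$ be i.i.d.\ copies of $G$. The width of $K$ in $H_\eps$ is at most $M\,\E\|(G_j)_j\|\le C$. Sudakov's inequality gives $\log\mathfrak n(\delta)\le C/\delta^2$, so $\delta_N\le CN^{-1/4}$. Since $\mathfrak n(\delta)\ge2$ for small $\delta$, we also have $\delta_N\ge c\sigma$. The lower bound follows from Lemma \ref{lem:rankone}.

For the upper bound, let $\delta=2\delta_N$. Take a separated family $(\theta^i)$ of maximal size $\mathfrak n(\delta)<e^{N\delta^2}$, and put $T=\{0\}\cup\{2\theta^i/|\theta^i|_\eps\colon\theta^i\ne0\}$. Every $\theta\in K$ with $|\theta|_\eps=2\delta$ is within $\delta$ of some $\theta^i$, so $\sup_T|\langle t,\theta\rangle_\eps|\ge|\theta|_\eps$. By scaling, $(2\delta,T)$ is feasible for $\rho_\eps$ with the loss $|\cdot|_\eps$. Moreover, $\sigma w(T)\le C(\sigma+\delta)$. Now apply Lemma \ref{lem:transfer} and Theorem \ref{thm:upper}.

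(b) \emph{Upper bound.} We use the domination argument of \cite{Pietsch}. On the weakly compact unit ball of $H_\eps$, consider the continuous functions
\[
t\mapsto\sum_i\Big(\|\theta^i\|_1^2-\pi_N^2\|\theta^i\|_K^2-N\pi_N^2\langle t,\theta^i\rangle_\eps^2\Big),
\]
indexed by finite families in $E$. They form a convex cone. By the definition of $\pi_N$, none of them is strictly positive. Separating this cone from the open cone of strictly positive functions gives a probability measure $\mu$ on the ball with
\[
\|\theta\|_1^2\le\pi_N^2\|\theta\|_K^2+N\pi_N^2\int\langle t,\theta\rangle_\eps^2\,d\mu(t),\qquad\theta\in E.
\]
The integral equals $|S^{1/2}\theta|_\eps^2$ for a positive operator $S$ of trace at most 1. Let $T$ be the image of the unit ball under $\sqrt N\pi_NS^{1/2}$. Then $(\pi_N,T)$ is feasible and $\sigma w(T)\le\pi_N$. Hence $\rho_\eps(\sigma)\le2\pi_N$, and Lemma \ref{lem:transfer} and Theorem \ref{thm:upper} apply.

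\emph{Lower bound.} The space $(E,\|\cdot\|_K)$ is an $\ell^2$ sum of copies of $V$, so it has type 2. The $\ell^1$ sum of copies of $\B^*$ has cotype 2. Take a family $(\theta^i)$ as in the definition of $\pi_N$ and put $\theta_v=\sum_iv_i\theta^i$. Use the prior $\theta=b\theta_g$, where $g$ is standard normal and $b>0$ is a small constant.

Under $P_\theta'$, the log-likelihood with respect to $P_0$ is $\sum_k[\theta(Z_k^0)f_0(X_k)-\theta(Z_k^0)^2/2]$. The posterior of $g$ is therefore Gaussian with covariance $(\I+b^2\Gamma)^{-1}$, where $v^\top\Gamma v=\sum_k\theta_v(Z_k^0)^2$. For $|v|\le1$ we have $\|\theta_v\|_K\le1$ and $|\theta_v|_\eps\le\sigma$. Thus Lemma \ref{lem:design}, Lemma \ref{lem:rankone}(a) and \eqref{eq:trunc} give $\E\|\Gamma\|\le C$ under $P_\theta$, whenever $\|\theta\|_K\le c_0$.

Let $\eta=1/20$. By Lemma \ref{lem:rankone}(b), there is $c_1\le c_0$ such that $P_\theta$ and $P'_\theta$ are within $\eta$ in total variation for $\|\theta\|_K\le c_1$. Choose $b$ so small that $P_\theta(b^2\|\Gamma\|>1)\le\eta$ for these $\theta$, and that the prior gives them mass at least $1-\eta$. By type 2, $b$ can be chosen independently of $N$ and of the family.

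In the Bayesian model based on $P'_\theta$, the posterior covariance is then at least $\I/2$ with probability at least $1-3\eta$. The set $\{v\colon\|b\theta_v-\hat\theta\|_1\le r\}$ lies in a translate of $\{v\colon\|b\theta_v\|_1\le2r\}$. On the above event, Anderson's inequality bounds its posterior probability by $\mathbb P(b\|\theta_g\|_1\le2\sqrt2\,r)$. The median and the $L^2$ norm of a Gaussian seminorm are equivalent \citep[Section 3.1]{LT}. By cotype 2, the bound is therefore at most $1/2$ for $r=c(\sum_i\|\theta^i\|_1^2)^{1/2}$.

Restricting the prior to $\|\theta\|_K\le c_1$ and returning to $P_\theta$, we find a $\theta$ with $P_\theta(\|\hat\theta-\theta\|_1>r)\ge1/2-5\eta=1/4$. Taking the supremum over families gives $\mathcal R_N(\|\cdot\|_1)\ge c\pi_N$.
\end{proof}

The next lemma passes from one lag to infinitely many. In it and in the proofs for the examples, the loss is $\|\cdot\|_1$ and $\sigma\in(0,1]$ is a free variable.

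\begin{lemma}\label{lem:lags}
Let $\varpi(\sigma)=\sigma^\gamma(1+\log(1/\sigma))^\kappa$, with $\kappa\ge0$ and $0<\gamma<(2a-1)/(2a+1)$. If $\rho_\eps\le C\varpi$ on $(0,1]$ for $p=1$, then the same holds for every $p\le\infty$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Choose $b$ with $\gamma/(1-\gamma)<b<a-1/2$, and put $\sigma_j=\sigma j^{b/\gamma}$. There are pairs $(r_j,T_j)$, feasible for $p=1$, with $r_j+\sigma_jw(T_j)\le Cj^b\varpi(\sigma)$; for $\sigma_j>1$ take $T_j=\{0\}$. Then
\[
\|\theta\|_1\le\sum_jr_j\|\theta_j\|_V+\sum_j\sup_{t\in T_j}|\langle t,\theta_j\rangle_\eps| .
\]
On $K$, the first sum is at most $C\varpi(\sigma)$ by the Cauchy--Schwarz inequality. The second is a supremum over a set $T$ with $\sigma w(T)\le\sigma\sum_jw(T_j)\le C\varpi(\sigma)\sum_jj^{b-b/\gamma}\le C\varpi(\sigma)$.
\end{proof}

\begin{proof}[\textbf{Proof for Example \ref{ex:sob}}]
Let $n\asymp\sigma^{-1/(s+\nu+1/2)}$. We have $\|h\|_{\B^*}\le\|h\|_{L^2}$. The frequencies above $n$ contribute at most $Cn^{-s}\|h\|_V$. The $L^2$ norm of the remaining part is a supremum over a set in $H_\eps$ of dimension $2n+1$ and radius $Cn^\nu$. So $\rho_\eps(\sigma)\le Cn^{-s}$ for $p=1$, and Lemmas \ref{lem:transfer} and \ref{lem:lags} with Theorem \ref{thm:upper} give the upper bound. The cosines of frequencies $n+1,\dots,2n$, multiplied by $cn^{-s-1/2}$ and placed at lag one, show that $\pi_N\ge cn^{-s}$.
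\end{proof}

\begin{proof}[\textbf{Proof for Example \ref{ex:bv}}]
Let $v$ be the exponent conjugate to $u$, with $v=1$ for $C[0,1]$. Then $\|h\|_{\B^*}=\|h\|_{L^v}$ and $|h|_\eps=\|\int_\cdot^1h\|_{L^2}$. By Lemmas \ref{lem:transfer} and \ref{lem:lags}, it suffices to bound $\rho_\eps$ for $p=1$. We construct a seminorm $\mathfrak s(h)=\sup_T|\langle t,h\rangle_\eps|$ with $w(T)\le C$, such that $\|h\|_V\le1$ and $\mathfrak s(h)\le\sigma$ imply $\|h\|_{L^v}\le r$. By homogeneity, this gives $\rho_\eps(\sigma)\le Cr$.

For a dyadic interval $I$ of length $b$, let $h_I$ be the average of $h$ against the tent density on $I$. Integration by parts gives $|h_I|\le4b^{-3/2}|h|_\eps$. If $\|h\|_V\le1$, the oscillation of $h$ exceeds $\lambda$ on at most $1/\lambda$ of these intervals. Hence
\begin{equation}\label{eq:level}
\mathrm{Leb}\{|h|>2\lambda\}\le b/\lambda+b\,\#\{I\colon|I|=b,\ |h_I|>\lambda\}.
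\end{equation}

If $v>5/3$, put $\bar\sigma=\sigma(1+\log(1/\sigma))^{1/2}$ and $\mathfrak s(h)=(\sigma/\bar\sigma)\max_{|I|\ge\sigma}|I|^{3/2}|h_I|$. For $\bar\sigma\le\lambda\le1$, use \eqref{eq:level} with the smallest dyadic $b\ge(\bar\sigma/\lambda)^{2/3}$. The second term vanishes, so $\mathrm{Leb}\{|h|>2\lambda\}\le2\bar\sigma^{2/3}\lambda^{-5/3}$. This bound is trivial for smaller $\lambda$. Integration gives $r=C\bar\sigma^{2/(3v)}$.

If $v<5/3$, choose $\zeta>3/2$ with $\zeta v<1+\zeta$, and then $m$ with $m(\zeta-3/2)>1+\zeta$. Let $b_0\asymp\sigma^{2/5}$ be dyadic, put $b_i=2^{-i}b_0$ and $\lambda_i=2^{\zeta i}b_0$, and set
\[
\mathfrak s(h)=\sum_{i\ge0}(i+1)^{-2}b_i^{3/2}\Big(b_i\sum_{|I|=b_i}|h_I|^m\Big)^{1/m}.
\]
By \eqref{eq:level} and Markov's inequality,
\[
\mathrm{Leb}\{|h|>2\lambda_i\}\le2^{-(1+\zeta)i}+\big(C(i+1)^22^{(3/2-\zeta)i}\big)^m\le C2^{-(1+\zeta)i}.
\]
Summation gives $r=Cb_0$.

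For the lower bounds, let $H_I$ be the Haar function with values $\pm1$ on $I$, $|I|=b$. These functions are orthogonal in $H_\eps$, and $|H_I|_\eps^2\le b^3$. For $b\asymp\sigma^{2/5}$, the Varshamov--Gilbert bound provides $e^{c/b}$ functions $(b/5)\sum_I\pm H_I$ that are $cb$-separated in $L^1$. For $b\asymp\bar\sigma^{2/3}$, the $1/b$ functions $H_I/5$ are $cb^{1/v}$-separated in $L^v$. Both families satisfy the conditions of Lemma \ref{lem:rankone}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:lin}}]
Extend $\|\cdot\|_1$ to sequences indexed from lag zero. These form a Banach algebra under convolution, in which $A=\I-\Psi$ and $A^{-1}=\I+\Phi$ have norm at most $\Lambda$. Put $\hat A=\I-\hat\Psi$. If $\hat A$ has an inverse of norm at most $2\Lambda$, the bound follows from $\hat A^{-1}-A^{-1}=\hat A^{-1}(A-\hat A)A^{-1}$. Otherwise, the Neumann series shows that $\|\hat A-A\|_1>1/(2\Lambda)$, while the error is $\|\Phi\|_1\le\Lambda$. Exchanging the roles of $A$ and $A^{-1}$ converts any estimator of $\Phi$ into one of $\Psi$ with the same constant.
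\end{proof}

\end{document}
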